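\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\Perm}{\mathcal{P}erm}
\newcommand{\eps}{\varepsilon}

\title{Lattice Identities of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We describe a chain of congruences on the intervals of the weak
  order of an arbitrary Coxeter group. It shows that every interval
  arises from a sublattice of a permutohedron by a bounded number of
  extensions with distributive congruence classes. The bound does not
  depend on the group.

  Santocanale and Wehrung found a nontrivial identity that holds in
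  all permutohedra. Our main result is that \emph{a single nontrivial
    lattice identity holds in the weak order of every Coxeter group,
    finite or infinite, of any rank}. We also prove that the intervals
  of a Coxeter group all satisfy one of the equations $SD_n(\land)$
  exactly when its finite irreducible parabolic subgroups have bounded
  rank.
\end{abstract}

\section*{Introduction}

The weak order compares the elements of a Coxeter group $W$ by
inclusion of their inversion sets. It is a complete meet semilattice
\cite{bjorner}. Hence each of its intervals is a finite lattice, and
$W$ becomes a lattice $\widehat W$ once a top element is adjoined. The
symmetric groups give the permutohedra $\Perm(n)$, among whose
intervals are the multinomial lattices of Bennett and Birkhoff
\cite{bb}.

The intervals of a weak order are semidistributive \cite{lcpb,rs}. For
finite groups they are known to be bounded homomorphic images of free
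lattices \cite{clm}, and their congruences are well understood
\cite{reading}. Boundedness yields no identity, however, since the
finite bounded lattices generate the variety of all lattices
\cite{day}.

Equations of the weak order were investigated by Santocanale
\cite{san}. From the join dependency relation he deduced that a
multinomial lattice of dimension $n$, such as $\Perm(n)$, satisfies
the equation $SD_{n-1}(\land)$ of \cite{jipsen} but not
$SD_{n-2}(\land)$. Thus no equation of this family holds in all
permutohedra. Santocanale and Wehrung asked in \cite[\S 13]{sw13}
whether any nontrivial identity does, and how the other finite Coxeter
groups compare with the symmetric groups. They produced such an
identity in \cite{sw18}. Their argument deals with subdivisions of a
finite chain, a feature of type $A$. To our knowledge, the existence
of a common identity has remained open for the finite Coxeter groups,
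and all the more for arbitrary ones.

We settle the question in full generality: \emph{there is a nontrivial
  lattice identity that holds in $\widehat W$ for every Coxeter group
  $W$}. In particular, some finite bounded lattice is not a quotient
of a sublattice of any weak order. The identity is derived from that
of \cite{sw18} through a structure theorem: \emph{there is an absolute
  constant $K$ such that every interval of a weak order is obtained
  from a sublattice of a permutohedron by $K$ successive extensions
  with distributive congruence classes}. These are Theorems
\ref{thm:identity} and \ref{thm:structure}.

The same tools give a qualitative form of the main theorem of
\cite{san} for all Coxeter groups: \emph{the intervals of $W$ satisfy
  a common equation $SD_n(\land)$ if and only if they generate a
  locally finite variety, if and only if the finite irreducible
  parabolic subgroups of $W$ have bounded rank}
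(Theorem~\ref{thm:sd}). The last condition holds whenever $W$ is
finitely generated.

The proofs rest on one observation. Although the invariant quadratic
form is indefinite in general, it is positive on the cone spanned by
an inversion set. By Ramsey's theorem, a long chain of dependent roots
produces vectors of very small norm in this cone. Near such a vector,
positivity leaves so little room that the roots must decompose as they
do in the classical types. This gives homomorphisms to permutohedra,
whatever the Coxeter diagram. The idea of combining Ramsey's theorem
with a positivity constraint to force a structure of type $A$ or $D$
comes from the study of graphs with least eigenvalue near $-2$
\cite{cgss,hoffman}.

Our constants are Ramsey numbers and the resulting identity is very
long. We do not address decidability, which is proved for the
equational theory of permutohedra in \cite{sw18}.

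\tableofcontents

\section{Notation and Background}

\subsection{Lattice identities}

An identity is \emph{nontrivial} if it fails in some lattice. A
lattice is \emph{meet semidistributive} if $x\land y=x\land z$ implies
$x\land(y\vee z)=x\land y$. Define terms by $y_0=y$, $z_0=z$ and
\[
  y_{k+1}=y\vee(x\land z_k),\qquad z_{k+1}=z\vee(x\land y_k).
\]
Both sequences increase, and $y_k\vee z_k=y\vee z$. The equation
$SD_n(\land)$ is $x\land y_n=x\land(y\vee z)$; it implies
$SD_{n+1}(\land)$. We refer to \cite{fjn} for bounded lattices and for
Whitman's condition: in a free lattice, $a\land b\le c\vee d$ implies
one of $a\le c\vee d$, $b\le c\vee d$, $a\land b\le c$,
$a\land b\le d$.

\subsection{Roots and the weak order}

Our references are \cite{BB,humphreys}. Let $(W,S)$ be a Coxeter
system. It acts on the real vector space $V$ with basis
$(\alpha_s)_{s\in S}$ and preserves the form
$(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. We write $Q(v)=(v,v)$, so
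that $Q(\beta)=2$ for every root $\beta$, and the reflection in
$\beta$ is $v\mapsto v-(v,\beta)\beta$. Let $V^+$ be the cone spanned
by the $\alpha_s$, and $\Phi^+$ the set of roots in $V^+$. Every root
lies in $\Phi^+$ or in $-\Phi^+$.

The inversion set of $x\in W$ is the finite set
\[
  N(x)=\set{\beta\in\Phi^+\mid x^{-1}\beta\in-\Phi^+}.
\]
Both $N(x)$ and $\Phi^+\setminus N(x)$ are \emph{convex}: they contain
every root that is a positive combination of their elements. The weak
order is defined by $x\le y$ iff $N(x)\subseteq N(y)$. In that case
\begin{equation}\label{eq:cocycle}
  N(y)\setminus N(x)=xN(x^{-1}y)=-yN(y^{-1}x).
\end{equation}
Left multiplication by $x^{-1}$ is an isomorphism from $[x,y]$ to
$[1,x^{-1}y]$, and left multiplication by $y^{-1}$ is an
anti-isomorphism from $[1,y]$ to $[1,y^{-1}]$. It is therefore enough
to study the intervals $[1,w]$. Each of them lies in a finitely
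generated parabolic subgroup, so we may take $S$ finite while studying
it.

\subsection{Reflection subgroups}

Let $X$ be a finite set of roots and let $W_X$ be generated by their
reflections. By \cite{deodhar,dyer90}, $W_X$ is a Coxeter group with
root system $W_XX$. It has at most $|X|$ simple roots. They lie in
$\Phi^+$, and the product of two of them is either $-2\cos(\pi/m)$,
for an integer $m\ge2$, or at most $-2$.

Call $X$ \emph{connected} if it is not the union of two nonempty
orthogonal subsets, and \emph{spherical} if it is connected and $Q$ is
positive definite on its span. The \emph{rank} of $X$ is the dimension
of this span. If $X$ is spherical then $W_X$ is finite and
irreducible. For roots with $|(\beta,\gamma)|<2$ put
$\angle(\beta,\gamma)=\arccos((\beta,\gamma)/2)$. The classification
of finite reflection groups gives the following.

\begin{Fact}\label{fact:finite}
  Let $X$ be spherical and let $\beta\ne\pm\gamma$ be roots of $W_X$.
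  In rank $3$ we have $\pi/5\le\angle(\beta,\gamma)\le4\pi/5$. In rank
  at least $5$, the product $(\beta,\gamma)$ belongs to
  \[ \Omega=\set{0,\pm1,\pm\sqrt2}. \]
  In rank at least $9$, the group $W_X$ has type $A$, $B$ or $D$.
\end{Fact}

Large dihedral subgroups will be controlled by the next Lemma.

\begin{Lemma}\label{lemma:area}
  Let $\beta_1,\beta_2,\beta_3$ be linearly independent roots that
  form a connected set and have pairwise products in $(-2,2)$. If
  $\angle(\beta_1,\beta_2)<\pi/42$, then
  $|\angle(\beta_3,\beta_1)-\angle(\beta_3,\beta_2)|\ge\pi/42$.
\end{Lemma}
\begin{proof}
  The three reflections generate an irreducible Coxeter group of rank
  $3$, whose simple roots are a basis of the span $E$ of the
  $\beta_i$. If $Q$ were positive semidefinite on $E$, this group
  would be finite or affine, and two mirrors could not meet at an
  angle below $\pi/6$. Since $\beta_1,\beta_2$ span a positive
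  definite plane, $Q$ has signature $(2,1)$ on $E$. So we have a
  discrete reflection group of the hyperbolic plane.

  The three mirrors meet pairwise and are not concurrent. The triangle
  they bound contains a chamber, which is a triangle with angles
  $\pi/m_1,\pi/m_2,\pi/m_3$. Its area is thus at least $\pi/42$. Put
  $\psi=\angle(\beta_1,\beta_2)$ and
  $\varphi_i=\angle(\beta_3,\beta_i)$. The angle between the first two
  sides is not $\pi-\psi$, for the area would then be less than
  $\psi$. Hence the angles are $\psi,\varphi_1,\pi-\varphi_2$ or
  $\psi,\pi-\varphi_1,\varphi_2$, and the area is
  $|\varphi_1-\varphi_2|-\psi$.
\end{proof}

\subsection{Lattices of permutations}

Let $Y$ be a finite chain. An element of $\Perm(Y)$ is a second total
order on $Y$, which we identify with the set of pairs $u<v$ that it
reverses. The join of two such sets is the transitive closure of their
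union. The complement of their meet is the transitive closure of the
union of their complements; see \cite{san}. A finite product of
permutohedra is an interval of a larger permutohedron. We use the
following result of \cite{sw18}.

\begin{Theorem}[Santocanale and Wehrung]\label{thm:sw}
  Some nontrivial lattice identity holds in every permutohedron.
\end{Theorem}

\section{The Lattice Structure of an Interval}

From now on we fix $w\in W$ and put
\[ L=[1,w],\qquad R=N(w). \]
Let $C\subseteq V^+$ be the cone of nonnegative combinations of $R$.
For $u,v\in V$ we write $u\preceq v$ if $v-u\in C$, and $u\prec v$ if
moreover $u\ne v$. This is a partial order. No constant introduced
below depends on $W$ or on $w$.

\subsection{Polygons}

\begin{Definition}
  A \emph{polygon} is the image, under some $x\in W$, of the set of
  positive roots of a subgroup $\langle s,t\rangle$, where $s,t\in S$
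  and $3\le m_{st}<\infty$. Its \emph{ends} are $x\alpha_s$ and
  $x\alpha_t$, and its other roots are \emph{interior}.
\end{Definition}

Polygons are permuted by $W$ and by $-1$. If a polygon has $m$ roots
and ends $p,q$, then $(p,q)=-2\cos(\pi/m)$. Its interior roots are the
$\sigma p+\tau q$ with $\sigma=\sin((i+1)\pi/m)/\sin(\pi/m)$ and
$\tau=\sin(i\pi/m)/\sin(\pi/m)$, for $1\le i\le m-2$. Hence
\begin{equation}\label{eq:coeff}
  \sigma\ge1,\qquad \tau\ge1,\qquad |\sigma-\tau|<1 .
\end{equation}
A \emph{polygon of $R$} is a polygon contained in $R$. It contains
every root of $R$ lying in its plane, and its interior roots satisfy
$\gamma\succeq p+q$. In particular the ends precede the interior
roots, which allows induction along $\prec$ on the finite set $R$.

The next Proposition is a variant of Dyer's description of joins
\cite[Theorem 1.5]{dyer19} in which only polygons are needed.

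\begin{Proposition}\label{prop:join}
  Let $x,y\in L$.
  \begin{enumerate}
  \item A root of $N(x\vee y)$ lies in $N(x)\cup N(y)$, or it is
    interior to a polygon contained in $N(x\vee y)$.
  \item A root of $R\setminus N(x\land y)$ lies outside
    $N(x)\cap N(y)$, or it is interior to a polygon contained in
    $R\setminus N(x\land y)$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  We prove the first claim for all pairs with an upper bound in $W$,
  by induction on the length of $x\vee y$. It is clear if $x=1$ or
  $y=1$. If some $s\in S$ lies below $x$ and $y$, then
  $sx\vee sy=s(x\vee y)$ is shorter, and the claim for $sx,sy$ gives
  the claim for $x,y$ by \eqref{eq:cocycle}.

  Otherwise choose generators $s\le x$ and $t\le y$. They have an
  upper bound, so $\langle s,t\rangle$ is finite, with longest element
  $z=s\vee t$. The previous case applies to the pairs $(x,z)$,
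  $(y,z)$ and $(x\vee z,y\vee z)$. Thus a root of $N(x\vee y)$ is
  interior to a polygon contained in $N(x\vee y)$, or it lies in
  $N(x)\cup N(y)\cup N(z)$. The roots of $N(z)$ other than
  $\alpha_s,\alpha_t$ are interior to the polygon $N(z)$.

  The second claim is the first one for $w^{-1}x$ and $w^{-1}y$, again
  by \eqref{eq:cocycle}.
\end{proof}

We recover a known result \cite{rs}.

\begin{Corollary}\label{cor:sd}
  The lattice $L$ and its quotients are meet semidistributive.
\end{Corollary}
\begin{proof}
  Let $x\land y=x\land z$. After a translation this element is $1$. A
  simple root is not interior to a polygon of positive roots, so a
  generator below $y\vee z$ is below $y$ or $z$. It is then not below
  $x$, whence $x\land(y\vee z)=1$. The property passes to a quotient
  because the map sending a class to its largest element preserves
  meets.
\end{proof}

\subsection{Congruences}

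Say that $D\subseteq R$ is \emph{hereditary} if it contains both ends
of every polygon of $R$ that has an interior root in $D$. Write
$x\equiv_Dy$ for $N(x)\cap D=N(y)\cap D$. For finite groups the
following Lemma belongs to the theory developed in \cite{reading}.

\begin{Lemma}\label{lemma:congruence}
  If $D$ is hereditary, then $\equiv_D$ is a congruence of $L$.
\end{Lemma}
\begin{proof}
  Let $x\equiv_Dy$ and $\gamma\in D\cap N(x\vee z)$. We show by
  induction that $\gamma\in N(y\vee z)$. This is clear if
  $\gamma\in N(x)\cup N(z)$. Otherwise $\gamma$ is interior to a
  polygon whose ends are in $D\cap N(x\vee z)$. The ends are in
  $N(y\vee z)$ by induction, and so is $\gamma$ by convexity. Meets
  are treated dually.
\end{proof}

Given a congruence $\theta$ of $L$, call a root $\beta$
\emph{$\theta$-stable} if the truth of $\beta\in N(x)$ depends only on
the class of $x$.

\begin{Lemma}\label{lemma:layer}
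  Let $\theta$ be a congruence, let $D$ be hereditary, and put
  $\theta'=\theta\cap{\equiv_D}$. Suppose that every polygon of $R$
  with an interior root in $D$ has a $\theta$-stable end. Then the
  congruence $\theta/\theta'$ of $L/\theta'$ has distributive classes.
\end{Lemma}
\begin{proof}
  Let $x\mathrel\theta y$ and $\gamma\in D\cap N(x\vee y)$. We claim
  that $\gamma\in N(x)\cup N(y)$. We may assume that $\gamma$ is
  interior to a polygon contained in $N(x\vee y)$. Since $x$, $y$ and
  $x\vee y$ are congruent, a stable end of this polygon lies in both
  $N(x)$ and $N(y)$. By induction the other end lies in one of these
  sets, and convexity proves the claim. Dually,
  $D\cap N(x\land y)=D\cap N(x)\cap N(y)$. So on each $\theta$-class
  the map $x\mapsto N(x)\cap D$ is a homomorphism to the power set of
  $D$, and its kernel is the restriction of $\theta'$.
\end{proof}

For example, in the finite group of type $D_n$ the positive roots
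$e_i-e_j$ form a hereditary set that contains an end of every polygon.
This weak order therefore maps onto $\Perm(n)$ with distributive
fibers. A general Coxeter diagram has no distinguished subdiagram of
type $A$, and we must look for the permutohedra in the geometry of the
cone $C$.

\section{Deep Roots}

\subsection{Positivity}

The position of inversion sets relative to the imaginary cone is
studied in \cite{hl}. We need the following related property.

\begin{Lemma}[Positivity]\label{lemma:pos}
  We have $Q(v)>0$ for every nonzero $v\in C$.
\end{Lemma}
\begin{proof}
  Write $v=\sum_{\beta\in R}c_\beta\beta$ with $c_\beta\ge0$ and
  $\sum c_\beta$ minimal. Suppose that $c_\beta,c_\gamma>0$ and
  $(\beta,\gamma)=-\kappa<0$. The reflection of $\gamma$ in $\beta$ is
  $\gamma'=\gamma+\kappa\beta$, which lies in $R$ by convexity.
  Replacing $t\gamma+t\kappa\beta$ by $t\gamma'$, for a small $t>0$,
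  lowers the sum of the coefficients. Hence the roots that occur have
  nonnegative products, and $Q(v)\ge2\sum c_\beta^2$.
\end{proof}

In particular $(\beta,\gamma)>-2$ for $\beta,\gamma\in R$, and
$(\beta,\gamma)<2$ if moreover $\beta\prec\gamma$.

\begin{Definition}
  A vector $v\in C$ is \emph{$\eps$-deep} if $v\preceq n$ for some $n$
  with $Q(n)<\eps$.
\end{Definition}

\begin{Lemma}\label{lemma:ramsey}
  For every $\eps>0$ there is $M=M(\eps)$ with the following property.
  If $\gamma_0\prec\gamma_1\prec\dots\prec\gamma_M$ are roots of $R$,
  then some $\gamma_{i+1}-\gamma_i$ is $\eps$-deep.
\end{Lemma}
\begin{proof}
  Choose an integer $k>12/\eps$. The products $(\gamma_i,\gamma_j)$,
  $i\ne j$, lie in $(-2,2)$. By Ramsey's theorem, for $M$ large there
  are $2k$ indices for which all these products are within $1/k$ of a
  number $t\in(-2,2)$. Let $n=\sum c_i\gamma_i$, with $c_i=-1/k$ for
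  the first $k$ of these indices and $c_i=1/k$ for the last $k$. Since
  $\sum c_i=0$,
  \[
    Q(n)=\sum_{i,j}c_ic_j\bigl((\gamma_i,\gamma_j)-t\bigr)
    \le\frac8k+\frac4k<\eps .
  \]
  If $i$ is the $k$-th of the chosen indices, then
  $n\succeq\gamma_{i+1}-\gamma_i$.
\end{proof}

We shall see that a root can be deep for only two reasons.

\subsection{Thin roots}

A root $\gamma\in R$ is \emph{thin} if there is $\beta\in R$ with
$(\beta,\gamma)<-2\cos(\pi/42)$.

\begin{Lemma}\label{lemma:thin}
  If a thin root is interior to a polygon of $R$, then the ends of
  this polygon are interior to no polygon of $R$.
\end{Lemma}
\begin{proof}
  Let $\gamma,\beta$ be as in the definition, and let $\gamma$ be
  interior to a polygon $\Pi$ of $R$, with ends $p,q$ and plane $E$.
  We first show that $\beta\in\Pi$.

  Suppose that $\beta\notin E$, and let $f\in E$ be such that
  $\beta+f$ is orthogonal to $E$. The set $\set{p,q,\beta}$ is
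  connected, and it is not spherical by Fact \ref{fact:finite}. So
  $Q(\beta+f)\le0$, and positivity shows that $f$ is outside the cone
  spanned by $p$ and $q$. In the Euclidean plane $E$, the vector $f$
  makes an acute angle with $\gamma$. One end, say $p$, must lie
  inside this angle. Therefore
  \[
    2\cos(\pi/42)<(f,\gamma)\le(f,p)\cos\angle(p,\gamma),
    \qquad (f,p)=-(\beta,p)<2 .
  \]
  It follows that the three angles between $\gamma$, $p$ and $-\beta$
  are less than $\pi/42$. This contradicts Lemma \ref{lemma:area}.

  Thus $\beta\in\Pi$, and $(p,q)\le(\beta,\gamma)$. What we have just
  proved now applies to the pair $p,q$: a polygon of $R$ with interior
  root $p$ would contain $q$, and would then be equal to $\Pi$. This
  is absurd, and the same holds with $p$ and $q$ exchanged.
\end{proof}

\subsection{Framed roots}

We now view the elements of $V$ as points of an affine space. Two
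points are \emph{adjacent} if their difference is a root.

\begin{Definition}
  A \emph{frame of size $r$} is a pair $(A,B)$ of disjoint $r$-element
  subsets of $V$ such that the points of $A\cup B$ are pairwise
  adjacent and $a\preceq b$ for all $a\in A$, $b\in B$. It
  \emph{frames} $\gamma\in R$ if there are points $u,v$, adjacent to
  all of $A\cup B$, such that $v-u$ is a positive multiple of $\gamma$
  and $a\preceq u\prec v\preceq b$ for all $a\in A$, $b\in B$.
\end{Definition}

\begin{Proposition}\label{prop:deep}
  For every $r$ there is $\eps(r)>0$ such that each $\eps(r)$-deep
  root of $R$ is thin or has a frame of size $r$.
\end{Proposition}
\begin{proof}
  Let $\gamma$ be $\eps$-deep. Since $C$ is finitely generated,
  positivity implies that $Q$ attains a minimum on $\gamma+C$. Choose
  a minimizer
  \[ n=\gamma+\sum_{\beta\in X}c_\beta\beta,\qquad
    X\subseteq R,\quad c_\beta>0, \]
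  with $|X|$ as small as possible. Then $0<Q(n)<\eps$, the vector $n$
  is orthogonal to $X$, and $Q\ge0$ on the span of $X$. If a
  nontrivial combination $\delta$ of $X$ had $Q(\delta)=0$, we could
  move $n$ along $\delta$, without changing $Q(n)$, until a
  coefficient vanished. So $X$ is linearly independent and $Q$ is
  positive definite on its span. Hence $Q$ is positive definite on the
  span of $X'=X\cup\set\gamma$. The set $X'$ is also connected: a
  component not containing $\gamma$ would contribute to $n$ a nonzero
  vector $n'$ with $Q(n')=(n,n')=0$.

  Thus $X'$ is spherical, and $Q(n)$ is the squared distance from
  $\gamma$ to the span of $X$. In rank $2$, with $X=\set\beta$, we
  have $(\beta,\gamma)<0$ and $Q(n)=2\sin^2\angle(\beta,\gamma)$, so
  $\gamma$ is thin if $\eps$ is small. In ranks $1,3,4,\dots,8$ there
  are finitely many configurations up to isometry, and a small $\eps$
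  excludes them all.

  There remain the types $A$, $B$, $D$. In orthonormal coordinates the
  roots of $W_{X'}$ are the $e_i-e_j$ in type $A$ and the
  $\pm e_i\pm e_j$ otherwise, together with the $\pm\sqrt2e_i$ in type
  $B$. On the set of vectors $\pm e_i$ draw an arrow $c\to d$ when
  $d-c$ is a positive multiple of a root of $X'$. There is no cycle,
  and $c\to d$ implies $-d\to-c$. Choose an arrow $u\to v$ given by
  $\gamma$. Let $B^*$ be the set of vertices reachable from $v$,
  including $v$, let $\chi$ be its indicator function, and let $f$ be
  the sum of its elements. For every arrow $c\to d$,
  \[
    (f,d-c)=\bigl(\chi(d)-\chi(c)\bigr)
    +\bigl(\chi(-c)-\chi(-d)\bigr)\ge0 .
  \]
  For $u\to v$ this number is at least $1$, and it is $2$ if $u=-v$.
  Hence $(f,n)\ge(f,\gamma)\ge1$. As $Q(f)\le|B^*|$, the
  Cauchy--Schwarz inequality gives $|B^*|>1/\eps$. The same argument
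  for the arrow $-v\to-u$ shows that the set $A^*$ of vertices from
  which $u$ is reachable has more than $1/\eps$ elements.

  If $\eps\le1/(4r+4)$, we can choose $r$-element sets
  $A\subseteq A^*$ and $B\subseteq B^*$ that involve $2r$ distinct
  coordinates, none of them a coordinate of $u$ or $v$. All the
  required differences are then roots; in type $A$ this is because
  arrows preserve signs. Translating by $-u$ places these points in
  $V$ and gives a frame for $\gamma$.
\end{proof}

\section{Permutohedra from Frames}

In this section $(A,B)$ is a frame of size $9000$.

\subsection{The points of a frame}

Put $H(u,v)=1-Q(u-v)/2$. Then $H(u,u)=1$, and $H(u,v)=0$ for adjacent
points. The function $H$ serves as a Gram matrix:
\begin{equation}\label{eq:gram}
  \Bigl(\sum_i c_iu_i,\sum_j d_jv_j\Bigr)=\sum_{i,j}c_id_jH(u_i,v_j)
  \qquad\text{if }\sum_i c_i=\sum_j d_j=0 .
\end{equation}
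By positivity, $u\prec v$ implies $H(u,v)<1$.

\begin{Lemma}\label{lemma:nine}
  Let $F$ be a set of nine pairwise adjacent points. Let $u,v,v'$, not
  necessarily distinct, be adjacent to every point of $F$. Suppose
  that they all lie above every point of $F$, or all below.
  \begin{enumerate}
  \item If $H(u,v)<\sqrt2$, then $H(u,v)\in\set{-1,0,1}$. If
    $H(u,v)=0$, then $u$ and $v$ are adjacent.
  \item If $H(u,v)=H(u,v')=-1$, then $H(v,v')>0$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Let $\bar c$ be the mean of $F$, and let $h=H(u,v)$. Positivity for
  $\pm(u+v-2\bar c)$ gives $2+2h+4/9>0$, so $h>-\sqrt2$. Take distinct
  $c_1,\dots,c_5\in F$ and consider the roots
  \[ u-c_1,\ u-c_2;\qquad v-c_3,\ v-c_4,\ v-c_5 . \]
  Two roots of the same group have product $1$, and two roots of
  different groups have product $h$. This Gram matrix is positive
  definite when $h^2<(1+\frac12)(1+\frac13)=2$. If $h\ne0$, the five
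  roots form a spherical set, and $h=\pm1$ by Fact \ref{fact:finite}.
  If $h=0$, then $v-u$ is the reflection of $v-c_1$ in $u-c_1$.

  In the second claim, positivity for $\pm(u+v+v'-3\bar c)$ reads
  $2H(v,v')>0$.
\end{proof}

Say that $u$ is \emph{between} $A$ and $B$ if $a\preceq u\preceq b$
for all $a\in A$, $b\in B$. Let $Z$ be the set of points between $A$
and $B$ that are adjacent to all but at most one point of $A$, and to
all but at most one point of $B$. It is finite, since $Z\subseteq A+R$.

\begin{Lemma}\label{lemma:member}
  A point between $A$ and $B$ that is adjacent to nine points of $A$
  belongs to $Z$.
\end{Lemma}
\begin{proof}
  Let $u$ be such a point; we may assume $u\notin A\cup B$. Apply
  Lemma \ref{lemma:nine} to the nine points. If $b\in B$ is not
  adjacent to $u$, then $H(u,b)<1$ forces $H(u,b)=-1$. Two such points
  $b\ne b'$ would have $H(b,b')>0$, although they are adjacent. So $u$
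  is adjacent to all but at most one point of $B$. Now repeat the
  argument with $A$ and $B$ exchanged.
\end{proof}

\begin{Lemma}\label{lemma:three}
  Let $u\ne v$ be points of $Z$. Then $H(u,v)\in\set{-1,0,1}$. If
  $H(u,v)=0$, then $v-u$ is a root. If $H(u,v)=1$, then the whole
  $W$-orbit of $v-u$ lies in $V^+$, or the whole orbit lies in $-V^+$.
\end{Lemma}
\begin{proof}
  Let $\bar a$ and $\bar b$ be the means of nine points of $A$ and of
  nine points of $B$, all adjacent to $u$ and $v$. Positivity for
  $(u-\bar a)+(\bar b-v)$ gives $H(u,v)<10/9$, so Lemma
  \ref{lemma:nine} proves the first two claims.

  Let $H(u,v)=1$ and $\delta=v-u$. For $a\in A$ adjacent to $u$ and
  $v$, the positive roots $\beta=u-a$ and $\beta+\delta$ have product
  $2$. Successive reflections show that $\beta+k\delta$ is a root for
  every $k\ge0$. Dividing by $k$ and passing to the limit, we get
  $\delta\in\pm V^+$. By symmetry assume $\delta\in V^+$. The roots
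  $\beta+k\delta$ are then positive, and only finitely many of them
  belong to a given $N(x)$. The same limit gives
  $x^{-1}\delta\in V^+$.
\end{proof}

For $u\prec v$ in $Z$, the \emph{segment} $Z[u,v]$ is the set of
$c\in Z$ with $u\preceq c\preceq v$. It is \emph{straight} if $H$ does
not take the value $-1$ on it.

\begin{Lemma}\label{lemma:straight}
  If $u_0\prec u_1\prec u_2$ in $Z$, then $Z[u_0,u_1]$ or $Z[u_1,u_2]$
  is straight.
\end{Lemma}
\begin{proof}
  Suppose that $H(c,c')=H(d,d')=-1$, with $c,c'$ in the first segment
  and $d,d'$ in the second. Any three points of $Z$ have nine common
  neighbours in $A$, so Lemma \ref{lemma:nine} applies to them. A
  point of the first segment and a point of the second are comparable.
  So they are both equal to $u_1$, or $H$ takes on them the value $0$
  or $-1$.

  If $c=d$, then $H(c',d')>0$ by Lemma \ref{lemma:nine}, whence
  $c'=d'=u_1=c$, which is absurd. By symmetry $\set{c,c'}$ and
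  $\set{d,d'}$ are disjoint. If $H(c,d)=-1$, the same Lemma gives
  $H(c',d)>0$ and thus $c'=d$, which we have just excluded. So $H$
  vanishes between the two pairs. By \eqref{eq:gram}, the nonzero
  vector $d+d'-c-c'$ of $C$ has $Q=0$, contradicting positivity.
\end{proof}

\subsection{Subdivisions}

The next Proposition shows that $Z$ accounts for every polygon through
one of its differences.

\begin{Proposition}\label{prop:subdivide}
  Let $u,v\in Z$, and suppose that $v-u$ is a positive multiple of an
  interior root of a polygon of $R$. Then there is a chain
  $u=u_0\prec\dots\prec u_l=v$ in $Z$, with $l\ge2$, such that each
  $u_{i+1}-u_i$ is a positive multiple of an end of the polygon.
\end{Proposition}
\begin{proof}
  Let the polygon have $m$ roots and ends $p,q$. Put
  $\kappa=2\cos(\pi/m)$, and write $v-u=\mu(\sigma p+\tau q)$ with
  $\sigma,\tau$ as in \eqref{eq:coeff}. By Lemma \ref{lemma:three},
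  $\mu\in\set{1,\sqrt2}$. At least $8998$ points $a\in A$ are adjacent
  to both $u$ and $v$. For these points put $\xi_a=(a-u,p)$ and
  $\eta_a=(a-u,q)$. Since $(a-u,v-u)=1-H(u,v)=\mu^2$,
  \begin{equation}\label{eq:linear}
    \sigma\xi_a+\tau\eta_a=\mu .
  \end{equation}

  \emph{Step 1: an inequality.} Take any $300$ of these points, and
  let $\bar a,\xi,\eta$ be the means of $a,\xi_a,\eta_a$ over them.
  Let $\bar b$ be the mean of $300$ points of $B$. Put
  $n=\bar b-\bar a$ and $\lambda=u-\bar a$. Then $Q(n)=2/300$,
  $Q(\lambda)=1+1/300$ and $n\succeq\lambda+p+q$. If
  $f=t_0\lambda+t_1p+t_2q$ with all $|t_i|\le1$, both $n+f$ and $n-f$
  lie in $C$. Hence $Q(n)+Q(f)\ge0$, which implies
  \begin{equation}\label{eq:box}
    t_0^2-2t_0(\xi t_1+\eta t_2)+2t_1^2+2t_2^2-2\kappa t_1t_2
    \ge-\frac1{100}.
  \end{equation}

  \emph{Step 2: exact values.} Taking $(t_0,t_1,t_2)=(1,\pm\frac34,0)$
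  gives $|\xi|<3/2$. So fewer than $600$ of our points have
  $|\xi_a|>3/2$. Next, suppose that four points have $\xi_a$ in the
  same one of the intervals $\pm[0,1]$, $\pm[1,\frac32]$. The Gram
  matrix of $p$ and the four roots $a-u$ is positive definite as soon
  as
  \[ \sum\xi_a^2-\frac15\Bigl(\sum\xi_a\Bigr)^2<2 . \]
  The left side is convex, and it is at most $9/5$ when all $\xi_a$
  are endpoints of the interval. Hence the four values are zero, or
  the five roots form a spherical set. In both cases the four values
  lie in $\Omega$. So at most $12$ points have $|\xi_a|\le3/2$ and
  $\xi_a\notin\Omega$.

  The same holds for $\eta_a$. More than $25\cdot300$ points therefore
  have $(\xi_a,\eta_a)\in\Omega^2$, and $300$ of them share one value
  $(\xi,\eta)$. We keep only these points. The pair $(\xi,\eta)$
  satisfies \eqref{eq:linear} and \eqref{eq:box}.

  \emph{Step 3: the possible values.} By symmetry assume
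  $\xi\ge\eta$. Then $\xi\in\set{1,\sqrt2}$ by \eqref{eq:linear}. We
  have $\kappa\ge1$, and $\kappa>8/5$ if $m\ge5$. Inequality
  \eqref{eq:box} rules out the following cases.
  \[
  \begin{array}{l|l|l}
    \text{case} & (t_0,t_1,t_2) &
    \text{left side of \eqref{eq:box}}\\ \hline
    \xi,\eta\ge1 & (1,1/2,1/2) & \le-0.5\\
    (\xi,\eta)=(\sqrt2,0) & (1,2/3,1/3) & <-0.2\\
    (\xi,\eta)=(1,0),\ m\ge5 & (1,1,4/5) & <-0.2\\
    (\xi,\eta)=(\sqrt2,-1),\ m\ge5 & (1,4/5,1/5) & <-0.014
  \end{array}
  \]
  If $\xi=1$ and $\eta\le-1$, then $\mu\le\sigma-\tau<1$. If
  $(\xi,\eta)=(\sqrt2,-1)$ and $m=3$, then $\mu=\sqrt2-1$. Both are
  impossible. If $(\xi,\eta)=(\sqrt2,-\sqrt2)$, the projection of
  $a-u$ to the plane of the polygon has $Q=4/(2+\kappa)<2$. So
  $\set{p,q,a-u}$ is spherical of rank $3$, and $m\le5$. Then
  $\sigma-\tau\le(\sqrt5-1)/2$, and again
  $\mu=\sqrt2(\sigma-\tau)<1$.

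  In view of \eqref{eq:linear}, four cases remain. We list them with
  the successive steps $u_{i+1}-u_i$ of the desired chain.
  \[
  \begin{array}{c|c|c|c|l}
    m & (\xi,\eta) & (\sigma,\tau) & \mu & \text{steps}\\ \hline
    3 & (1,0) & (1,1) & 1 & p,\ q\\
    4 & (1,0) & (1,\sqrt2) & 1 & p,\ \sqrt2\,q\\
    4 & (1,0) & (\sqrt2,1) & \sqrt2 & p,\ \sqrt2\,q,\ p\\
    4 & (\sqrt2,-1) & (\sqrt2,1) & 1 & \sqrt2\,p,\ q
  \end{array}
  \]
  For each of our $300$ points $a$, the vector $u_1-a=u-a+\xi p$ is
  the reflection of $u-a$ in $p$. In the third case, $u_2-a$ is the
  reflection of $u_1-a$ in $q$. So the intermediate points are
  adjacent to these $a$, and they belong to $Z$ by Lemma
  \ref{lemma:member}.
\end{proof}

\begin{Proposition}\label{prop:hom}
  A straight segment $Y$ is a chain for the order in which $c<d$ means
  $d-c\in V^+\setminus\set0$. The formula
  \[ \pi(x)=\set{(c,d)\in Y^2\mid d-c\in N(x)} \]
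  defines a lattice homomorphism $\pi:L\to\Perm(Y)$.
\end{Proposition}
\begin{proof}
  By Lemma \ref{lemma:three}, for every $x\in W$ the condition
  $x^{-1}(d-c)\in V^+$ defines a total order on $Y$. The same Lemma
  shows that $\pi(x)$ is the set of pairs $c<d$ reversed by this
  order. So $\pi$ is an order preserving map to $\Perm(Y)$.

  Let $d-c\in N(x\vee y)$. We show by induction on this root that
  $(c,d)$ is in the transitive closure of $\pi(x)\cup\pi(y)$. By
  Proposition \ref{prop:join} we may assume that $d-c$ is interior to
  a polygon contained in $N(x\vee y)$. Proposition
  \ref{prop:subdivide} gives a chain from $c$ to $d$, and this chain
  lies in $Y$. As $Y$ is straight, each step has $Q=2$, so it is equal
  to an end of the polygon. The induction hypothesis applies to each
  step. Hence $\pi$ preserves joins.

  Now let $c<d$ and $(c,d)\notin\pi(x\land y)$. If $d-c\notin R$, then
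  $(c,d)\notin\pi(x)$. If $d-c\in R$, the same induction, with the
  second part of Proposition \ref{prop:join}, puts $(c,d)$ in the
  transitive closure of the union of the complements of $\pi(x)$ and
  $\pi(y)$. Hence $\pi$ preserves meets.
\end{proof}

\section{Equations for the Weak Order}

\subsection{Distributive layers}

\begin{Theorem}\label{thm:structure}
  There is an absolute constant $K$ with the following property. Every
  interval $L$ of the weak order of a Coxeter group has congruences
  $\theta_0\supseteq\theta_1\supseteq\dots\supseteq\theta_K$ such that
  $L/\theta_0$ embeds into a permutohedron, every
  $\theta_k/\theta_{k+1}$ has distributive classes, and $\theta_K$ is
  the equality.
\end{Theorem}
\begin{proof}
  Let $\theta_0$ be the intersection of the kernels of all
  homomorphisms from $L$ to permutohedra. Since $L$ is finite,
  $L/\theta_0$ embeds into a finite product of permutohedra, hence
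  into a permutohedron.

  Put $\eps=\eps(9000)$ and $M=M(\eps)$, and write deep for
  $\eps$-deep. For $k\ge0$ define $D_k\subseteq R$ as follows:
  $\gamma\notin D_k$ if and only if $R$ contains roots
  \[ \gamma_0\prec\gamma_1\prec\dots\prec\gamma_k\preceq\gamma \]
  such that none of
  $\gamma_0,\gamma_1-\gamma_0,\dots,\gamma_k-\gamma_{k-1}$ is deep.
  Each $D_k$ is a lower set of $(R,\preceq)$, so it is hereditary. The
  set $D_0$ consists of the deep roots, and $D_M=R$ by Lemma
  \ref{lemma:ramsey}. Put $\theta_{k+1}=\theta_k\cap{\equiv_{D_k}}$
  and $K=M+1$. Then $\theta_K$ is the equality. By Lemma
  \ref{lemma:layer}, it remains to show that a polygon of $R$ with
  ends $p,q$ and an interior root $\gamma\in D_k$ has a
  $\theta_k$-stable end.

  Let $k\ge1$, and suppose that $p,q\notin D_{k-1}$. Then $q$ is not
  deep. Take a chain $\gamma_0\prec\dots\prec\gamma_{k-1}\preceq p$ as
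  in the definition. The vector $\gamma-\gamma_{k-1}\succeq q$ is not
  deep, so the chain extended by $\gamma$ shows that
  $\gamma\notin D_k$. Thus one end lies in $D_{k-1}$, and this end is
  $\theta_k$-stable.

  Let $k=0$. By Proposition \ref{prop:deep}, $\gamma$ is thin or has a
  frame of size $9000$. If it is thin, then $p$ is interior to no
  polygon of $R$ by Lemma \ref{lemma:thin}. By Proposition
  \ref{prop:join}, the truth value of $p\in N(x)$ is then a
  homomorphism to $\Perm(2)$, so $p$ is $\theta_0$-stable. If $\gamma$
  has a frame, Proposition \ref{prop:subdivide} gives
  $u_0\prec u_1\prec u_2$ in $Z$ whose steps are multiples of ends. By
  Lemma \ref{lemma:straight} one segment $Z[u_i,u_{i+1}]$ is straight.
  Then $u_{i+1}-u_i$ is an end, and it is $\theta_0$-stable by
  Proposition~\ref{prop:hom}.
\end{proof}

\subsection{A common identity}

In the language of \cite{gk}, Theorem \ref{thm:structure} places all
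the intervals in an iterated product of classes of lattices. An
identity can be lifted through such a product in an elementary way.

\begin{Lemma}\label{lemma:lift}
  For every nontrivial identity $e$ there is a nontrivial identity
  $e'$ with the following property. If a lattice $L$ has a congruence
  $\theta$ with distributive classes such that $L/\theta$ satisfies
  $e$, then $L$ satisfies $e'$.
\end{Lemma}
\begin{proof}
  Write $e$ as $f=g$, where $g\le f$ holds in all lattices. Take three
  new variables $y_i$, and let $e'$ be the distributive law for the
  three terms $(y_i\land f)\vee g$. In $L$ their values lie between
  those of $g$ and $f$, hence in one class of $\theta$. So $e'$ holds
  in $L$.

  Take a lattice in which $g$ and $f$ have values $a<b$. Adjoin three
  pairwise incomparable elements, each lying above exactly the
  elements $\le a$ and below exactly the elements $\ge b$. The result
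  is a lattice that contains the given one as a sublattice. Assigning
  the new elements to the $y_i$ makes $e'$ fail.
\end{proof}

\begin{Theorem}\label{thm:identity}
  There is a nontrivial lattice identity that holds in $\widehat W$,
  and so in every interval of the weak order of $W$, for every Coxeter
  group $W$.
\end{Theorem}
\begin{proof}
  Start from Theorem \ref{thm:sw} and apply Lemma \ref{lemma:lift} $K$
  times. By Theorem \ref{thm:structure}, we obtain a nontrivial
  identity that holds in all the intervals of all weak orders. Write
  it as $f\le g$. Take new variables $t,y,z$, and let $f_t,g_t$ be
  obtained by substituting $x\land t$ for each variable $x$ of $f,g$.
  Consider
  \begin{equation}\label{eq:final}
    f_t\land(y\vee z)\le g_t\vee\bigl((t\land y)\vee(t\land z)\bigr).
  \end{equation}
  This holds in $\widehat W$. Indeed, if $t\in W$, then $f_t$ and
  $g_t$ are evaluated in $[1,t]$, so $f_t\le g_t$. If $t$ is the top
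  element, the right side lies above $y\vee z$.

  If \eqref{eq:final} held in all lattices, so would one of the four
  inequalities given by Whitman's condition. Choose a failure of
  $f\le g$ in a lattice with a top and a bottom. With $t=\top$ and
  $y=z=\bot$, the term $f_t$ is not below the right side. With
  $t=\bot$ and $y=\top$, the term $y\vee z$ is not below the right
  side. With $t=y=\top$, the left side is not below $g_t$. Finally, if
  the left side were always below $(t\land y)\vee(t\land z)$, setting
  every old variable equal to $t$ would give the distributive law. So
  \eqref{eq:final} is nontrivial.
\end{proof}

A nontrivial identity fails in some finite bounded lattice \cite{day}.
Hence:

\begin{Corollary}
  There is a finite bounded lattice that is not a homomorphic image of
  a sublattice of any product of lattices $\widehat W$.
\end{Corollary}

\subsection{Height of meet semidistributivity}

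The \emph{level} of $\gamma\in R$ is the largest $l$ for which there
are roots $\gamma_0,\dots,\gamma_l=\gamma$ such that each
$\gamma_{i+1}$ is interior to a polygon of $R$ with end $\gamma_i$. It
plays the role that the length of a $D$-path has in \cite{san}. By
Lemma \ref{lemma:thin}, a thin root has level at most $1$.

\begin{Lemma}\label{lemma:level}
  Suppose that all the roots of $R$ have level less than $n$. Then $L$
  satisfies $SD_n(\land)$, and the size of a sublattice of $L$ with
  $k$ generators is bounded by a function of $n$ and $k$.
\end{Lemma}
\begin{proof}
  Let $E_i$ be the hereditary set of roots of level less than $i$. We
  show by induction that $x\land y_i$ and $x\land z_i$ are congruent
  to $x\land(y\vee z)$ modulo $\equiv_{E_i}$. This is trivial for
  $i=0$, and for $i=n$ it gives $SD_n(\land)$. Both $x\land y_{i+1}$
  and $x\land z_{i+1}$ lie between $(x\land y_i)\vee(x\land z_i)$ and
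  $x\land(y\vee z)$. So it is enough to show that a root
  $\gamma\in N(x\land(y\vee z))$ of level $i$ lies in $N(x\land y_i)$
  or in $N(x\land z_i)$. If it did not, we would have
  $x\land y_i\equiv_Dx\land z_i$ for the hereditary set
  $D=E_i\cup\set\gamma$. Corollary \ref{cor:sd} would then give
  $x\land y_i\equiv_Dx\land(y\vee z)$, a contradiction.

  Given generators $x_1,\dots,x_k$, define the type of $\gamma\in R$
  recursively. It consists of the set of $j$ with $\gamma\in N(x_j)$
  and of the set of pairs of types of the ends of the polygons of $R$
  to which $\gamma$ is interior. The number of types is bounded in
  terms of $n$ and $k$. By Proposition \ref{prop:join} and convexity,
  $\gamma\in N(x\vee y)$ if and only if $\gamma\in N(x)\cup N(y)$ or
  one of these polygons has both ends in $N(x\vee y)$. By induction on
  the level, if $N(x)$ and $N(y)$ are unions of types, then so is
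  $N(x\vee y)$, and dually so is $N(x\land y)$. Thus every element of
  the sublattice is determined by a set of types.
\end{proof}

In $\Perm(n)$ the level of $e_i-e_j$ is $j-i-1$, so the Lemma gives
back the equation $SD_{n-1}(\land)$ of \cite{san}.

\begin{Proposition}\label{prop:level}
  If the finite irreducible parabolic subgroups of $W$ have rank at
  most $\rho$, then the level of a root of $R$ is bounded by a
  function of $\rho$.
\end{Proposition}
\begin{proof}
  Every finite subgroup of $W$ is conjugate to a subgroup of a finite
  standard parabolic subgroup \cite[Theorem 4.5.3]{BB}. Hence every
  spherical set has rank at most $\rho$. In particular there is no
  frame of size $\rho+1$, since its differences would form a root
  system of type $A_{2\rho+1}$. Take a sequence as in the definition
  of the level, and discard its first two terms. The remaining
  $\gamma_i$ increase for $\prec$ and are not thin.

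  We claim that $(\gamma_i,\gamma_j)\le2-\delta$ for $i<j$, where
  $\delta\in(0,1)$ is a small absolute constant. Suppose not. Let
  $\Pi$ be the polygon with end $\gamma_i$ and interior root
  $\gamma_{i+1}$, and let $\beta$ be its other end. The vector
  $n=\gamma_j-\gamma_i$ satisfies $n\succeq\beta$ and $Q(n)<2\delta$.
  Positivity for $n\pm\sqrt\delta\,\beta$ gives
  $|(n,\beta)|\le2\sqrt\delta$. As $(\beta,\gamma_i)\le-1$, for small
  $\delta$ both $(\beta,\gamma_i)$ and $(\beta,\gamma_j)$ lie in
  $(-2,0)$. By the uniform continuity of $\arccos$, for small $\delta$
  we also have
  \[
    \angle(\gamma_i,\gamma_j)<\pi/42,\qquad
    |\angle(\beta,\gamma_i)-\angle(\beta,\gamma_j)|<\pi/42 .
  \]
  By Lemma \ref{lemma:area} the three roots are linearly dependent, so
  $\gamma_j\in\Pi$. Then $\Pi$ has more than $42$ roots, and its end
  $\gamma_i$ is thin. This contradiction proves the claim.

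  Choose $k>\rho$ with $2/k<\eps(\rho+1)$. If the sequence is long
  enough, Ramsey's theorem gives $k$ of its terms whose pairwise
  products are all negative, or all zero, or all positive and within
  $\delta/(2k)$ of a number $t\in[0,2-\delta]$.

  In the first case $Q(\sum c_i\gamma_i)\ge Q(\sum|c_i|\gamma_i)$, so
  their Gram matrix is positive definite. In the third case it differs
  by at most $\delta/2$ in operator norm from the matrix with diagonal
  entries $2$ and other entries $t$, whose eigenvalues are at least
  $\delta$. In both cases we get a spherical set of rank $k>\rho$,
  which is impossible. In the second case the mean of the $k$ roots
  has $Q=2/k$ and lies above the first of them. This root is
  $\eps(\rho+1)$-deep, although it is not thin and has no frame of
  size $\rho+1$. This contradicts Proposition \ref{prop:deep}.
\end{proof}

\begin{Theorem}\label{thm:sd}
  For a Coxeter system $(W,S)$ the following are equivalent:
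  \begin{enumerate}
  \item the finite irreducible parabolic subgroups of $W$ have bounded
    rank;
  \item the intervals of the weak order generate a locally finite
    variety;
  \item for some $n$, all these intervals satisfy $SD_n(\land)$.
  \end{enumerate}
  In particular all three conditions hold when $S$ is finite.
\end{Theorem}
\begin{proof}
  Assume (1). By Proposition \ref{prop:level} and Lemma
  \ref{lemma:level}, for each $k$ the $k$-generated sublattices of the
  intervals have bounded size. This gives (2).

  Assume (2). In any interval the two sequences $y_i,z_i$ become
  stationary after a bounded number of steps. At that stage
  $x\land y_i=x\land z_i$, and Corollary \ref{cor:sd} gives
  $x\land y_i=x\land(y\vee z)$. So (3) holds.

  If (1) fails, then $W$ has standard parabolic subgroups of type $A$
  of every rank. So every $\Perm(n)$ is an interval of the weak order.
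  Since $\Perm(n+2)$ fails $SD_n(\land)$ by \cite{san}, condition (3)
  fails.
\end{proof}

\end{document}
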